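# A short proof of the stability of the fan–shock–fan wave in steady flow of a van der Waals gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved that the fan–shock–fan wave at an expansion corner persists under a class of perturbations of the incoming flow, for the full steady Euler equations. The shock becomes post-sonic and is an envelope of characteristics of the flow behind it. We give a short, self-contained proof. In characteristic parameters, the pressure and the stream function satisfy a semilinear wave system that is regular both at the center of a fan and on an envelope of characteristics. One existence result for this system, used twice, gives the flow on both sides of the shock. The proof also covers curved ramps and some rotational inflows.

## 1. The theorem

### 1.1. Setting

We consider the steady Euler equations in the plane,
$$
\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\,\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \operatorname{div}(\rho B\mathbf u)=0. \tag{1}
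$$
Here $\mathbf u=(u,v)=q(\cos\sigma,\sin\sigma)$, $\tau=1/\rho>1$ and $B=\frac12q^2+h$. The gas is a polytropic van der Waals gas:
$$
U=\frac{S}{(\gamma-1)(\tau-1)^{\gamma-1}}-\frac1\tau,\qquad p=-U_\tau=\frac{S}{(\tau-1)^\gamma}-\frac1{\tau^2},\qquad h=U+p\tau ,
$$
where $1<\gamma<2$ and $S$ is an increasing function of the entropy. Thus $p_S>0$, and $dh=\tau\,dp+T\,dS$ with $T=U_S>0$. For a supersonic state put
$$
c=\tau\sqrt{-p_\tau},\qquad A=\arcsin\frac cq,\qquad \alpha=\sigma+A,\qquad K=\frac{\cot A}{\rho q^2}.
$$
The characteristics $C_\pm$ have inclinations $\sigma\pm A$.

Across a shock of inclination $\phi$, the Rankine–Hugoniot conditions require continuity of
$$
m=\rho q\sin(\phi-\sigma)>0,\qquad q\cos(\phi-\sigma),\qquad p+m^2\tau,\qquad h+\tfrac12m^2\tau^2. \tag{2}
$$
A hat denotes the state behind the shock. The shock is *post-sonic* if $\rho c<m=\hat\rho\hat c$, and *double-sonic* if $\rho c=m=\hat\rho\hat c$.

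A *fan* is a curve of states along which $S$ and $B$ are constant, $p$ decreases, and $d\sigma=K\,dp$. Placing each state on the ray of inclination $\alpha$ gives a Prandtl–Meyer wave.

**The background wave.** Fix a double-sonic shock from $(\tau_1,S_0)$ to $(\tau_2,S_2)$ with $\tau_1<\tau_2$. Fix an incoming state $(u,v,\tau,S)=(u_0,0,\tau_0,S_0)$, called state 0, with $1<\tau_0<\tau_1$ and $u_0>c_0$. The wave has three parts.

- A fan leads from state 0 to state 1, where $\tau=\tau_1$.
- The double-sonic shock, with inclination $\phi_1=\alpha_1$, leads to state 2.
- A second fan starts at state 2 and stops when $\sigma$ equals the ramp angle $\theta_w$.

Let $\sigma_v$ be the flow angle at which the second fan would reach vacuum.

**Theorem.** *Prescribe $C^1$ inflow data $(u,v,\tau,S)$ on $\{x=0,\ y\ge0\}$ and a $C^2$ ramp $y=w(x)$ with $w(0)=0$. Assume:*

- **(H1)** *the inflow at the origin is state 0, and $\theta_w=\arctan w'(0)$ lies in $(\sigma_v,\sigma_2)$;*
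- **(H2)** *$S_y=B_y=0$ at the origin;*
- **(H3)** *$u_y+v_y\tan A_0>0$ at the origin.*

*Then for some $\delta,\delta'>0$ there is a bounded weak solution of (1) on*
$$
\Omega=\{0\le x\le\delta,\ w(x)\le y\le\delta'\}
$$
*that takes the inflow data, is tangent to the ramp, and has the following properties.*

1. *It has exactly one shock, $y=f(x)$, where $f\in C^2[0,\delta]$, $f(0)=0$, $f'(0)=\tan\phi_1$ and $f''>0$. The shock is post-sonic for $x>0$, and the entropy increases across it.*
2. *On each side of the shock the flow is continuous up to the boundary, except at the origin. It is locally Lipschitz except at the origin and on the back side of the shock.*
3. *Each side contains a centered wave whose limit at the origin is the corresponding background fan.*
4. *The shock is an envelope of $C_+$ characteristics of the downstream flow. From each of its points such a characteristic leaves tangentially and then runs strictly below it.*

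### 1.2. Previous work and what is new

Double-sonic shocks in this gas were found explicitly by Cramer and Sen [2]. The self-similar ramp flows were constructed by Vimercati, Kluwick and Guardone [10].

For a straight ramp, and an inflow with constant $S$ and $B$, the theorem is the main result of Lai [4, §3.6] on the full Euler equations. His assumptions (A1) and (A3) give (H1) and (H3), with $\tau_1=\tau_f^e(S_0)$, $\sigma_2=\sigma_d$ and $\sigma_v$ the vacuum angle $\alpha_v$. His (A2) implies (H2). Property 2 is the sense in which his solution is "piecewise Lipschitz"; the final remark shows that the exception on the shock is real. The potential-flow theorems on shock–fan–shock waves in [4, §2] are separate results and are not treated here.

To my knowledge, [4] contains the only earlier proof. Its main difficulty is that the flow behind the shock is rotational and has unbounded derivatives. For potential flow the hodograph transformation handles this singularity [4, §2], [5], [6]. For the full system, Lai proceeds as follows.

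- He derives second-order characteristic decompositions with entropy terms.
- He tilts the shock to obtain a family of regularized problems.
- He proves weighted derivative bounds in three subregions, continues the regularized solutions, proves an interior estimate, and passes to the limit.

He also invokes the existence theory of Li and Yu [8] for three different problems.

**The contribution here is a proof that needs none of these steps.** On each side of the shock, the data determine $S$ and $B$ as functions of the stream function $\psi$. Hence $(p,\psi)$ satisfies a closed semilinear system in characteristic parameters, even for rotational flow. The corner and the sonic shock both become the regular boundary condition $\psi_b=0$. The return to the physical plane rests on the sign of $\psi_b$, which follows from a scalar linear ODE.

We use only the implicit function theorem, Gronwall's inequality, the Arzelà–Ascoli theorem, and the Banach and Schauder fixed point theorems. The data are only $C^1$, as in [4]. The curved ramp and the weaker hypothesis (H2) are by-products. As in [4], uniqueness is not asserted.

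Several ingredients are borrowed. Characteristic parameters go back to Lewy [7], and envelopes are described as folds in Courant and Friedrichs [1]. Martin [9] used $p$ and $\psi$ as independent variables for rotational flow. Existence by compactness for wave equations with merely continuous coefficients is in the spirit of Hartman and Wintner [3]. The coordinates $(x,b)$ for a centered wave follow [8]. The order of construction (upstream flow, shock, downstream flow) is Lai's.

## 2. States and jumps

Call a state *regular* if $p_\tau<0<p_{\tau\tau}$ and $q>c$. Near regular states we regard $\rho,q,c,A,K$ as functions of $(p,S,B)$. A subscript $p$ means differentiation at fixed $S$ and $B$. From $\rho_p=c^{-2}$ and $h_p=\tau$ we get
$$
q_p=-\frac1{\rho q},\qquad (\log\rho q)_p=K\cot A,\qquad q_{pp}=qK^2. \tag{3}
$$
Suppose that $\sin\chi=m/(\rho q)$ for some function $m(p,S)$. Logarithmic differentiation gives
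$$
\chi_p+K=(\log m)_p\tan A\qquad\text{wherever } m=\rho c. \tag{4}
$$
Take $m\equiv\rho c=\sqrt{-p_\tau}$, whose $p$-derivative is positive. Then (4) gives $A_p+K>0$. Since $q^2K=\tau\cot A$, it follows that
$$
G:=-\tfrac12(\log q^2K)_p=\frac{A_p+K}{\sin2A}>0. \tag{5}
$$

The first lemma checks the standard properties of the background wave.

**Lemma 1.** *All states of the two background fans are regular and satisfy $-\frac\pi2<\sigma<\alpha<\frac\pi2$. Moreover $S_2>S_0$.*

*Proof.* On the line $p+m^2\tau=\text{const}$ through states 1 and 2, regard $S$ and $H=h+\frac12m^2\tau^2$ as functions of $\tau$. Then
$$
H'=TS',\qquad p_SS'=-(m^2+p_\tau),
$$
so $\tau_1$ and $\tau_2$ are double zeros of $H-H(\tau_1)$. We have
$$
(\gamma-1)h=(\gamma\tau-1)p+(2-\gamma)\tau^{-1}-\tau^{-2}.
$$
Hence $(\gamma-1)\tau^2(H-H(\tau_1))$ is a quartic with lowest terms $-1+(2-\gamma)\tau$. Therefore
$$
(\gamma-1)\big(H-H(\tau_1)\big)=-\frac{(1-\tau/\tau_1)^2(1-\tau/\tau_2)^2}{\tau^2},\qquad \frac2{\tau_1}+\frac2{\tau_2}=2-\gamma. \tag{6}
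$$
In particular $\tau_1<4/(2-\gamma)<\tau_2$. Also $H''<0$ at both zeros, which means that $p_{\tau\tau}>0$ at states 1 and 2.

The inequality $p_{\tau\tau}>0$ reads $\gamma(\gamma+1)S>6(\tau-1)^{\gamma+2}\tau^{-4}$. Its right side increases up to $\tau=4/(2-\gamma)$ and then decreases. So it holds for $S=S_0$, $\tau\le\tau_1$, and for $S=S_2$, $\tau\ge\tau_2$. In both ranges $p_\tau<0$, because $p_\tau(\tau_1,S_0)=-m^2$ and $p_\tau(\infty,S_2)=0$.

Along a fan, $d(q^2-c^2)/d\tau=\tau^2p_{\tau\tau}>0$. At the shock, $q^2-c^2$ is the square of the tangential velocity and does not jump. Hence $q>c$ throughout. Both $\sigma$ and $\alpha$ decrease along a fan, since $K>0$ and $A_p+K>0$. At the shock $\alpha$ is continuous and $\tan A$ is multiplied by $\tau_2/\tau_1$, so $\sigma$ drops. Thus $\theta_w\le\sigma<\alpha\le A_0$.

The last claim is the classical area argument. By (6), $H$ first decreases and then increases on $[\tau_1,\tau_2]$, and so does $S$. If $S_2\le S_0$, the isentrope $S=S_0$ therefore lies above the chord. Then
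$$
U(\tau_1,S_0)-U(\tau_2,S_0)>\tfrac12(p_1+p_2)(\tau_2-\tau_1)=U(\tau_1,S_0)-U(\tau_2,S_2),
$$
where the equality follows from (2). This gives $S_2>S_0$, a contradiction. ∎

**Lemma 2.** *For $(\tau,S)$ near $(\tau_1,S_0)$, the equations*
$$
\hat p+m^2\hat\tau=p+m^2\tau,\qquad \hat h+\tfrac12m^2\hat\tau^2=h+\tfrac12m^2\tau^2,\qquad m^2=-p_\tau(\hat\tau,\hat S)
$$
*have a smooth solution $(\hat\tau,\hat S,m)$ that extends the double-sonic shock. Its $\tau$-derivative vanishes at $(\tau_1,S_0)$.*

*Proof.* Linearize at the double-sonic shock, keeping $S$ fixed. Since $p_\tau+m^2=0$ on both sides, $d\tau$ and $d\hat\tau$ drop out of the first two equations. With coefficients evaluated at state 2, we obtain
$$
\begin{aligned}
p_S\,d\hat S+(\tau_2-\tau_1)\,d(m^2)&=0,\\
(T+\tau_2p_S)\,d\hat S+\tfrac12(\tau_2^2-\tau_1^2)\,d(m^2)&=0,\\
p_{\tau\tau}\,d\hat\tau+p_{\tau S}\,d\hat S+d(m^2)&=0.
\end{aligned}
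$$
The first two equations give $\big(T+\frac12(\tau_2-\tau_1)p_S\big)d\hat S=0$. So the system has only the zero solution, and the implicit function theorem applies. The $\tau$-derivative vanishes because $d\tau$ does not occur. ∎

## 3. The Euler equations as a semilinear wave system

Let $S(\psi)$ and $B(\psi)$ be given $C^1$ functions. Then $\rho,q,q_p,c,A,K$ and $k:=qK$ are $C^1$ functions of $Z=(p,\psi)$. Write $X=x+iy$ and
$$
E_\pm=\frac{e^{i(\sigma\pm A)}}{\rho c}=e^{i\sigma}(k\mp iq_p).
$$
We seek $p,\psi,\sigma,X$ as functions of two parameters $(a,b)$ such that
$$
\sigma_a=-Kp_a,\qquad \sigma_b=Kp_b,\qquad X_a=E_+\psi_a,\qquad X_b=-E_-\psi_b. \tag{7}
$$
Thus the lines $b=\text{const}$ are mapped to $C_+$ characteristics, and the lines $a=\text{const}$ to $C_-$ characteristics.

**Lemma 3.** *Wherever $X$ has nonzero Jacobian, a $C^1$ solution of (7) defines a solution of (1). The compatibility conditions for $\sigma$ and $X$ in (7) are*
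$$
(Kp_a)_b+(Kp_b)_a=0,\qquad \psi_{ab}=G\,(p_a\psi_b+p_b\psi_a)-(\log k)_\psi\,\psi_a\psi_b. \tag{8}
$$

*Proof.* Put $W=u+iv=qe^{i\sigma}$. By (3) and (7),
$$
\rho u\,dy-\rho v\,dx=\rho\operatorname{Im}(\overline W\,dX)=d\psi.
$$
The mass and energy equations hold because $d\psi$ and $B(\psi)\,d\psi$ are closed. The momentum equations say that $W\,d\psi-ip\,dX$ is closed. By (7),
$$
W_a=-iE_-p_a+e^{i\sigma}q_\psi\psi_a,\qquad W_b=iE_+p_b+e^{i\sigma}q_\psi\psi_b .
$$
Hence $W_a\psi_b-W_b\psi_a=i(p_aX_b-p_bX_a)$, as required.

The first equation of (8) is the compatibility condition for $\sigma$. For $X$, the equations for $\sigma$ give
$$
\begin{aligned}
e^{-i\sigma}\big[(E_+\psi_a)_b+(E_-\psi_b)_a\big]
={}&2k\psi_{ab}+2k_\psi\psi_a\psi_b+(k_p+Kq_p)(p_a\psi_b+p_b\psi_a)\\
&+i\,(kK-q_{pp})(p_b\psi_a-p_a\psi_b).
\end{aligned}
$$
The imaginary part vanishes by (3). Since $k_p+Kq_p=(q^2K)_p/q=-2kG$, the real part gives the second equation of (8). ∎

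System (8) involves only $Z$. It has the form
$$
Z_{ab}=\Gamma(Z)[Z_a,Z_b], \tag{9}
$$
where $\Gamma(Z)$ is bilinear and depends continuously on $Z$.

## 4. The corner problem

The data of the corner problem are an arc, a fan and a wall.

- The **arc** $X^*(t)$, $t\ge0$, is $C^1$ and starts at the origin. It carries $C^1$ states $(p^*,\sigma^*,S^*,B^*)(t)$. A dot denotes $d/dt$.
- The **fan** starts from the state at $t=0$ and is parametrized by $p=p^*(0)-b$, $0\le b\le L$. Its states are regular and satisfy $-\frac\pi2<\sigma<\alpha<\frac\pi2$.
- The **wall** $y=w(x)$ is $C^2$. It leaves the origin in the direction of the last velocity of the fan.

We allow two kinds of arc.

**Case I (inflow).** $X^*(t)=it$ and $\sigma^*(0)=0$.

**Case II (sonic arc).** $X^*(t)=t+if(t)$ with $f'=\tan\alpha^*$, and $\dot\sigma^*+K\dot p^*>0$ at $t=0$.

**Proposition 4.** *For some $\delta,\delta'>0$ there is a bounded weak solution of (1) on $\{0\le x\le\delta,\ w(x)\le y\le\delta'\}$ in Case I, and on $\{0\le x\le\delta,\ w(x)\le y\le f(x)\}$ in Case II, with the following properties.*

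*(a) It is continuous except at the origin, takes the data on the arc, and is tangent to the wall. It is locally Lipschitz except at the origin and, in Case II, on the arc.*

*(b) It contains a centered wave, formed by $C_+$ characteristics $y=Y(x,b)$, $0\le b\le L$, that issue from the origin. In this wave the state is a $C^1$ function of $(x,b)\in[0,\delta]\times[0,L]$. In these variables it reduces to the given fan at $x=0$ and satisfies $\sigma_x=-Kp_x$.*

*(c) If $\dot S^*(0)=\dot B^*(0)=0$, then at $x=0$ in the centered wave, $S_x=B_x=0$ and $p_x$ has the sign of $(K\dot p^*-\dot\sigma^*)(0)$.*

*(d) In Case II, a $C_+$ characteristic leaves each point of the arc tangentially and then runs strictly below the arc.*

*Proof.* **Step 1: the problem in the parameter plane.** Along the arc write $\dot X^*=\mu E_++\nu E_-$, with $\mu,\nu$ real and continuous. In Case I, $\mu(0)=-\nu(0)>0$. In Case II, $\mu>0$ and $\nu\equiv0$. In both cases
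$$
\psi^*(t)=\int_0^t(\mu-\nu)\,dt'
$$
has positive derivative for small $t$. So the relations $S(\psi^*)=S^*$ and $B(\psi^*)=B^*$ define $C^1$ functions of $\psi$, which we extend linearly to $\psi<0$. Fix a compact rectangle $R$ of regular states in the $(p,\psi)$-plane whose interior contains the segment
$$
\Sigma=\{(p^*(0)-b,\,0):0\le b\le L\}.
$$

We solve (9) on the thin trapezoid
$$
D=\{0\le a\le\varepsilon,\ -a\le b\le L+a\}.
$$
The lines $b=0$ and $b=L$ cut $D$ into three closed pieces: $D_1$, where $b\le0$; $D_2$, where $0\le b\le L$; and $D_3$, where $b\ge L$. As $a$ increases, a line $b=\text{const}$ enters $D$ through one of three sides. These sides represent the arc, the corner and the wall.

*On the arc side* $(a,b)=(t,-t)$, we prescribe $Z=Z^*:=(p^*,\psi^*)$ and
$$
Z_a=P^*:=\Big(\tfrac12\big(\dot p^*-\dot\sigma^*/K\big),\ \mu\Big),\qquad Z_b=Q^*:=\Big(-\tfrac12\big(\dot p^*+\dot\sigma^*/K\big),\ \nu\Big). \tag{10}
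$$
These data are consistent, since $P^*-Q^*=\dot Z^*$.

*On the corner side* $a=0$, we prescribe $Z_b=(-1,0)$.

*On the wall side* $(a,b)=(t,L+t)$, we prescribe
$$
Z_b=\big(p_a+2q\,\kappa(s)\,\psi_a,\ -\psi_a\big),\qquad s(t)=\int_0^t(2k\psi_a)(t',L+t')\,dt'. \tag{11}
$$
Here $\kappa(s)$ is the curvature of the wall at arclength $s$, extended from small $s\ge0$ to a bounded continuous function on $\mathbb R$. For a straight wall, (11) is the reflection $Z_b=(p_a,-\psi_a)$.

**Step 2: existence.** Let $N\ge1$ bound $|P^*|$, $|Q^*|$, the norm of $\Gamma$ on $R$, and the norm of the linear map $Z_a\mapsto Z_b$ in (11). Put $M=Ne^{N(L+1)}$. Let $\mathcal K$ be the closed convex set of continuous pairs $(\bar Z,\bar P):D\to R\times\mathbb R^2$ with $|\bar P|\le M$, in the uniform norm. Given such a pair, define in turn $Q$, $Z$ and $P$ by
$$
Q_a=\Gamma(\bar Z)[\bar P,Q],\qquad Z(a,b)=Z^*(a)+\int_{-a}^bQ(a,b')\,db',\qquad P_b=\Gamma(Z)[P,Q].
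$$
The first and third equations are linear ODEs. The initial values of $Q$ are those prescribed for $Z_b$ in Step 1, with $(\bar Z,\bar P)$ in place of $(Z,Z_a)$ in (11). The initial value of $P$ is $P(a,-a)=P^*(a)$. The function $Q$ is continuous on each $D_j$ but may jump across $b=0$ and $b=L$.

If $e^{NM\varepsilon}\le2$, then $|Q|\le2NM$ and $|Q_a|\le2N^2M^2$. So $Q=(-1,0)+O(\varepsilon)$ on $D_2$, while $D_1$ and $D_3$ have width at most $\varepsilon$. Hence $Z$ stays within $O(\varepsilon)$ of $\Sigma$, and $\int|Q|\,db\le L+O(\varepsilon)$, uniformly over $\mathcal K$. For small $\varepsilon$ we get $Z\in R$ and, by Gronwall's inequality, $|P|\le M$.

The pairs $(Z,P)$ so obtained are equicontinuous. Indeed, $Z$ is uniformly Lipschitz by the bounds on $Q$ and $Q_a$, and $P$ is uniformly Lipschitz in $b$. The data and the coefficients of the ODE for $P$ have a common modulus of continuity in $a$. By Gronwall's inequality, so does $P$. The same inequality shows that $(\bar Z,\bar P)\mapsto(Z,P)$ is continuous. By the Arzelà–Ascoli theorem it maps $\mathcal K$ into a compact subset of $\mathcal K$, so Schauder's theorem gives a fixed point.

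At a fixed point $Q_a=P_b$, and therefore
$$
Z_a=\dot Z^*(a)+Q^*(a)+\int_{-a}^bQ_a\,db'=P^*(a)+\int_{-a}^bP_b\,db'=P. \tag{12}
$$
Thus $Z$ solves (9) with all the boundary conditions. The functions $Z$ and $Z_a$ are continuous on $D$, and $Z_b$ and $Z_{ab}$ are continuous on each $D_j$. From now on we decrease $\varepsilon$ freely by restricting this solution.

**Step 3: two signs.** On the corner side $Z=(p^*(0)-b,0)$, so (8) gives $(\psi_a)_b=-G\psi_a$. Since $\psi_a(0,0)=\mu(0)>0$, we have $\psi_a>0$ on that side, and hence on $D$ for small $\varepsilon$. We claim that
$$
\psi_b<0\ \text{ on each }D_j,\ \text{ except on the corner side and, in Case II, the arc side.} \tag{13}
$$
On $D_3$ this follows by continuity, since $\psi_b=-\psi_a<0$ at its vertex $(0,L)$. On $D_1$ in Case I it follows likewise from $\nu(0)<0$.

There remain $D_2$, and $D_1$ in Case II. On these pieces $p_b<0$ for small $\varepsilon$. For $D_2$ this is because $p_b=-1$ on the corner side. For $D_1$ it follows from (10) and the hypothesis of Case II. Along each line $b=\text{const}$, the function $\psi_b$ starts at $0$ and satisfies the linear ODE
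$$
(\psi_b)_a=\big(Gp_a-(\log k)_\psi\psi_a\big)\,\psi_b+Gp_b\psi_a. \tag{14}
$$
The source term is negative by (5). This proves (13).

**Step 4: recovering $\sigma$ and $X$.** Define $\sigma$, and then $X$, by integrating their $b$-equations in (7) from the values $\sigma^*$ and $X^*$ on the arc side. By (10), on that side
$$
\dot\sigma^*=-Kp_a-Kp_b,\qquad \dot X^*=E_+\psi_a+E_-\psi_b .
$$
So the compatibility conditions (8) and the calculation (12) give the $a$-equations in (7) as well.

On the corner side $X=0$ and $\sigma_b=Kp_b$, so the states there form the given fan. In particular $|\sigma|,|\alpha|<\frac\pi2$ on $D$ for small $\varepsilon$. On the wall side, (7) and (11) give
$$
\dot X=(E_++E_-)\psi_a=e^{i\sigma}\dot s,\qquad \dot\sigma=K(p_b-p_a)=\kappa(s)\,\dot s,\qquad \dot s>0 .
$$
At $t=0$ the position and direction are those of the wall. Hence $X$ traces the wall, and the velocity is tangent to it.

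**Step 5: return to the physical plane.** We have $x_a=\psi_a\cos\alpha/(\rho c)>0$. So we may use $(x,b)$ as coordinates and write $y=Y(x,b)$. By (7), on each piece,
$$
Y_x=\tan\alpha,\qquad Y_b=\frac{\operatorname{Im}(\overline{X_a}X_b)}{x_a}=\frac{\sin2A}{\rho c\cos\alpha}\,\psi_b. \tag{15}
$$
Choose $\delta<\varepsilon/2$ so small that $x>\delta$ on $\{a=\varepsilon,\ b\ge-\varepsilon/2\}$. Let $D'$ be the compact subset of $D$ where $b\ge-\varepsilon/2$ and $x\le\delta$.

Consider the abscissa at which a line $b=\text{const}$ starts. On the arc side it is $0$ in Case I and $-b$ in Case II. It is $0$ on the corner side, and it increases with $b$ on the wall side. So for fixed $x\in(0,\delta]$, the values of $b$ that occur in $D'$ form an interval.

By (13) and (15), $Y(x,\cdot)$ is strictly decreasing on this interval. Its last value is $w(x)$. In Case II its first value is $f(x)$. In Case I its first value is $Y(x,-\varepsilon/2)$, which exceeds $\delta':=\varepsilon/4$ when $\delta$ is small. We also take $\delta$ so small that $Y(x,0)<\delta'$.

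Thus $X(D')$ covers the required domain. The map $X$ sends the corner side to the origin and is otherwise one-to-one on $D'$. By compactness, its inverse is continuous away from the origin. By (13) and (15), the inverse is $C^1$ on each of the three pieces, except at the origin and, in Case II, on the arc. Lemma 3 now gives a continuous, piecewise $C^1$ solution of (1), which is therefore a weak solution. This proves (a), and the piece $D_2$ gives (b).

In Case II, the characteristic $b=-t$ starts at $X^*(t)$ with slope $\tan\alpha^*=f'(t)$. It then lies strictly below the arc, because $Y(x,\cdot)$ is strictly decreasing. This proves (d).

Under the hypothesis of (c), $S'(0)=B'(0)=0$. So $S_x$, $B_x$ and $K_\psi$ vanish on the corner side. There the first equation of (8) reduces to $(Kp_a)_b=0$. By (10),
$$
Kp_a=\tfrac12(K\dot p^*-\dot\sigma^*)(0)\qquad\text{on the corner side}.
$$
Since $p_x=p_a/x_a$, this proves (c). ∎

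## 5. Proof of the theorem

**The upstream flow.** Prolong the first background fan slightly, so that state 1 occurs at an interior parameter $b_1\in(0,L)$. Attach an auxiliary straight wall in the direction of its last velocity. By Lemma 1, Case I of Proposition 4 applies to the inflow data.

At the origin, (H2) gives $p_y=-\rho_0u_0u_y$, while $\sigma_y=v_y/u_0$. So by (H3),
$$
Kp_y-\sigma_y=-\frac{\cot A_0}{u_0}\,(u_y+v_y\tan A_0)<0 .
$$
We now work in the coordinates $(x,b)$ of the centered wave. By parts (b) and (c) of Proposition 4, at $(0,b_1)$ we have
$$
dS=dB=0,\qquad \sigma_x=-Kp_x>0,\qquad \sigma_b=Kp_b<0. \tag{16}
$$

**The shock angle.** Near $(0,b_1)$, apply Lemma 2 to the upstream state to obtain $(\hat\tau,\hat S,m)$. Put
$$
\phi=\sigma+\arcsin\frac m{\rho q},\qquad \hat B=B,\qquad \hat\sigma=\phi-\hat A .
$$
These are $C^1$ functions of $(x,b)$. The two states satisfy (2) across a curve of inclination $\phi$. Indeed, the mass flux is $m=\hat\rho\hat c$ on both sides, and the tangential velocity is the positive square root of $2B-2h-m^2\tau^2$ on both sides. At $(0,b_1)$, the hatted state is state 2 and $\phi=\alpha=\phi_1$.

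By Lemma 2 and (16), $dm=d\hat p=d\hat A=0$ at $(0,b_1)$. So (4) gives
$$
d\hat\sigma=d\phi=d\sigma-K\,dp,\qquad d(\phi-\alpha)=-(A_p+K)\,dp
$$
at that point. Together with (16), this yields
$$
\phi_b=0,\qquad \alpha_b<0,\qquad \phi_x>0,\qquad \phi_x>\alpha_x\qquad\text{at }(0,b_1). \tag{17}
$$

**The shock curve.** We must solve $f'=\tan\phi$, starting from the center of the wave. The function
$$
z=\frac yx=\int_0^1\tan\alpha(rx,b)\,dr
$$
is $C^1$ in $(x,b)$ up to $x=0$. At $(0,b_1)$ it equals $z_1=\tan\phi_1$, and
$$
dz=\sec^2\phi_1\,\big(\tfrac12\alpha_x\,dx+\alpha_b\,db\big). \tag{18}
$$
Since $\alpha_b\ne0$, we may use $(x,z)$ as local coordinates and write $\tan\phi=F(x,z)$ with $F\in C^1$. By (17),
$$
F=z_1,\qquad F_z=0,\qquad F_x=\lambda:=\phi_x\sec^2\phi_1>0\qquad\text{at }(0,z_1).
$$
For $f(x)=xz(x)$, the problem $f'=\tan\phi$, $f(0)=0$ becomes
$$
z(x)=\int_0^1F\big(rx,z(rx)\big)\,dr. \tag{19}
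$$
Near $(0,z_1)$ we have $|F_x|\le2\lambda$ and $|F_z|\le\frac12$. For small $\delta$, the right side of (19) therefore maps the set of continuous functions on $[0,\delta]$ with $|z(x)-z_1|\le2\lambda x$ into itself. It is a contraction in the uniform norm, so (19) has a solution.

Since $F_z(0,z_1)=0$, this solution satisfies $F(x,z(x))=z_1+\lambda x+o(x)$. Then (19) gives
$$
z(x)=z_1+\tfrac12\lambda x+o(x),\qquad z'(x)=\frac{F(x,z(x))-z(x)}{x}\longrightarrow\frac\lambda2\quad(x\to0).
$$
Hence $z\in C^1[0,\delta]$ and $f\in C^2[0,\delta]$, with $f''(0)=\lambda>0$. Along the curve $y=f(x)$, the parameter $b$ and both states are $C^1$ functions of $x\in[0,\delta]$.

Comparing $z'(0)=\lambda/2$ with (18) gives $\alpha_b\,b'(0)=\frac12(\phi_x-\alpha_x)$. So along the curve,
$$
\frac{d}{dx}(\phi-\alpha)\Big|_{x=0}=\phi_x-\alpha_x-\alpha_b\,b'(0)=\tfrac12(\phi_x-\alpha_x)>0 .
$$
Thus $\phi>\alpha$ for small $x>0$, which means $m>\rho c$. The shock is therefore post-sonic. For small $\delta$ we also have $f''>0$ and, by Lemma 1, $\hat S>S$.

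**The downstream flow.** Take as arc the curve $y=f(x)$ with the hatted states. By construction $f'=\tan\hat\alpha$, and at $x=0$,
$$
\frac{d\hat\sigma}{dx}+\hat K\,\frac{d\hat p}{dx}=\phi_x>0 .
$$
So Case II of Proposition 4 applies, with the second background fan and the actual ramp.

Use this flow below $y=f(x)$ and the upstream flow above it. The two flows are bounded, and their continuous traces on the shock satisfy (2). Together they form a weak solution on $\Omega$. Property 1 was proved above, and properties 2–4 follow from parts (a), (b) and (d) of Proposition 4. ∎

**Remark (the singularity behind the shock).** Fix $x\in(0,\delta)$ in the downstream flow and let $\eta=b+x\downarrow0$. By (14) and (15), $Y_b\asymp-\eta$, so $f(x)-y\asymp\eta^2$. Since $X_b=0$ on the arc side, the $b$-derivative of $p$ at fixed $x$ tends to $p_b<0$. Hence
$$
\hat p(x)-p(x,y)\asymp\sqrt{f(x)-y}\qquad\text{as }y\uparrow f(x).
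$$
So the flow is not Lipschitz up to the back side of the shock. The singularity comes entirely from inverting the map $X$.
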